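\documentclass{report}
\usepackage{amsmath,amssymb}

\def\g{\mathfrak g}
\def\F{\mathbb F}
\def\Hom{\mathop{\rm Hom}\nolimits}
\def\Ext{\mathop{\rm Ext}\nolimits}
\def\Ker{\mathop{\rm Ker}\nolimits}
\def\qed{{\hfill\vrule height 5pt width 5pt depth 0pt}}
\newtheorem{lemma}{Lemma}[chapter]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}

\begin{center}
{\Large\bf The Complex of an Abelian Restricted Lie Algebra:\\[2pt]
Exactness by Pairing Monomials}

\bigskip
Claude. Autonomous unpublished manuscript

\bigskip
\underline{\bf Abstract}
\end{center}

\noindent
Evans attached to an abelian restricted Lie algebra $\g$ of characteristic $p$ an augmented complex of free $U_{\rm res.}(\g)$-modules, and proved that it is exact in dimensions less than $p$. We prove this theorem by elementary linear algebra. The monomials other than $1$ fall into pairs, and the matrix of the boundary operator from the first members of the pairs to the second members is triangular. The only result quoted is the restricted Poincar\'e-Birkhoff-Witt theorem. The argument applies over any field and to algebras of any dimension, and it gives exactness through dimension $2p-2$. A variant computes all of the homology and shows that this bound is sharp.

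\chapter{Introduction}

The cohomology of a restricted Lie algebra $\g$ was introduced by Hochschild \cite{H} as $\Ext_{U_{\rm res.}(\g)}(\F,M)$. To compute it, one wants a small free resolution of the ground field $\F$. For abelian $\g$, Evans \cite{E} constructed a complex with terms
\[
C_k=\bigoplus_{2t+s=k}S^t\overline\g\otimes\Lambda^s\g\otimes U_{\rm res.}(\g)
\]
and showed that it is exact in dimensions less than $p$ (see also the later paper with Fuchs \cite{EF}). His proof computes the homology of two auxiliary complexes, by means of a chain of subcomplexes, a spectral sequence and two homotopy operators. Further inductions then remove the assumption $\g^{[p]}=0$ and assemble the two computations.

There are shorter routes. For finite dimensional $\g$, the algebra $U_{\rm res.}(\g)$ is a complete intersection, and below dimension $2p$ the complex is isomorphic to Tate's divided power resolution \cite[Theorem 4]{T}. One may therefore quote Tate's theorem, and this already gives exactness through dimension $2p-2$. The work is then done in the proof of that theorem, which rests on the Koszul homology of regular sequences; see \cite{Av,NV} for other treatments. The shortest direct route known to us is the filtration method associated with the resolutions of May \cite{M} and Iwai and Shimada \cite{IS}. One identifies an associated graded complex with a tensor product of complexes in one variable, computes their homology, applies the K\"unneth theorem, and lifts the result back to $C$.

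The proof given here uses no auxiliary complex, K\"unneth theorem, spectral sequence or homotopy operator, and no sign has to be determined. We compute the leading terms of two boundaries, and read off from them an explicit complement to the cycles.

The ingredients have precedents. Our weights are the usual ones of the filtration method. Proving exactness from leading terms is familiar from Anick's resolution \cite{An}. Pairing basis elements according to the first position at which something happens is a standard device of discrete Morse theory \cite{F}, in the algebraic form due to Sk\"oldberg \cite{S} and to J\"ollenbeck and Welker \cite{JW}. The closest work is \cite{JW}, where a resolution of Tate's type is obtained by a sequence of matchings on the bar resolution. Our contribution is a single pairing on $C$ itself, for which none of that theory is needed.

The paper is arranged as follows. Chapter 2 fixes notation. Section (3.1) describes the complex, and section (3.2) contains the whole proof of the main result (Theorem (\ref{th:main})). Section (3.3), which is not needed for that proof, determines the homology algebra (Theorem (\ref{th:homology})). Chapter 4 contains closing remarks.

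\chapter{Background}

Let $\F$ be a field of characteristic $p>0$. An abelian restricted Lie algebra is an $\F$-vector space $\g$ with zero bracket and an additive map $g\mapsto g^{[p]}$ such that $(\lambda g)^{[p]}=\lambda^pg^{[p]}$. Its restricted enveloping algebra is the commutative algebra
\[
U=U_{\rm res.}(\g)=S\g/(g^p-g^{[p]}:g\in\g).
\]
Restricted $\g$-modules are the same as $U$-modules. The augmentation $\epsilon:U\to\F$ sends $\g$ to $0$ and makes $\F$ a $U$-module.

We fix a totally ordered basis $\{e_i\}$ of $\g$, finite or infinite. We will use the abelian case of the restricted Poincar\'e-Birkhoff-Witt theorem \cite[Chapter V, \S7]{J}.

\begin{theorem}[Jacobson]
\label{th:pbw}
The finite products $\prod_i e_i^{r_i}$ with $0\le r_i\le p-1$ form a basis of $U$.
\qed
\end{theorem}

The symbol $\overline\g$ stands for the Frobenius twist of $\g$. All that matters below is that $S\overline\g$ is a polynomial algebra with one variable for each $e_i$.

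\chapter{Restricted Lie Algebra Cohomology}

\section{The Complex}

Let $C=S\overline\g\otimes\Lambda\g\otimes U$. This is a graded commutative algebra with generators
\[
x_i=1\otimes1\otimes e_i,\qquad \xi_i=1\otimes e_i\otimes1,\qquad y_i=e_i\otimes1\otimes1
\]
of dimensions $0$, $1$ and $2$. Each component $C_k$ is a free $U$-module. Let $x_i^{[p]}$ and $\xi_i^{[p]}$ be the copies of $e_i^{[p]}$ in $U$ and in $\Lambda^1\g$. They are linear combinations of the $x_j$ and of the $\xi_j$ respectively, and $x_i^p=x_i^{[p]}$. The boundary operator is the $U$-linear derivation $d$ of degree $-1$ with
\begin{equation}
\label{eq:d}
d\xi_i=x_i,\qquad dy_i=\xi_i^{[p]}-\xi_ix_i^{p-1}.
\end{equation}
Expanding $d(y_{j_1}\cdots y_{j_t}\xi_{i_1}\cdots\xi_{i_s})$ by the Leibniz rule gives the three sums that define $d$ in \cite[section 3.1]{E}. (The formula there must be read on basis vectors and extended linearly, because $h\mapsto h\otimes h^{p-1}$ is not additive. It is used that way in the proof given there.)

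The operator $d^2$ is a $U$-linear derivation, with $d^2\xi_i=0$ and $d^2y_i=x_i^{[p]}-x_i^p=0$. Hence $d^2=0$. Since $\epsilon(x_i)=0$, we have an augmented complex
\begin{equation}
\label{eq:complex}
\cdots\longrightarrow C_2\longrightarrow C_1\longrightarrow C_0\stackrel{\epsilon}{\longrightarrow}\F\longrightarrow0.
\end{equation}

\section{Exactness}

\begin{theorem}
\label{th:main}
The complex {\rm(\ref{eq:complex})} is exact at $C_k$ for $0\le k\le 2p-2$, and in particular for $0\le k<p$. For these $k$ and every restricted $\g$-module $M$,
\[
H^k(\Hom_U(C,M))=\Ext^k_U(\F,M).
\]
\end{theorem}

We prepare for the proof with some terminology and one lemma. A {\it block} of index $i$ is a product $y_i^t\xi_i^sx_i^r$ with $t\ge0$, $s\in\{0,1\}$ and $0\le r\le p-1$. A {\it monomial} is a finite product of blocks with strictly increasing indices. By Theorem (\ref{th:pbw}), the monomials form a basis of $C$. Those other than $1$ span the subspace $C^+$ with $C_0^+=\Ker\epsilon$ and $C_k^+=C_k$ for $k>0$.

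Give $x_i$ and $\xi_i$ {\it weight} $1$, and give $y_i$ weight $p$. Between expressions of weight $n$, the sign $\equiv$ means equality modulo the span of the monomials of weight less than $n$. A product of generators is either a monomial up to sign, or zero, or contains some $x_i^p$. In the last case it is $\equiv0$, since replacing $x_i^p$ by $x_i^{[p]}$ lowers the weight and this step can be repeated. Congruences may therefore be multiplied, and we may compute $d$ modulo lower weight from
\begin{equation}
\label{eq:lead}
d\xi_i=x_i,\qquad dy_i\equiv-\xi_ix_i^{p-1}.
\end{equation}
These substitutions introduce no new index. So for any monomial $w$, {\it the boundary $dw$ is congruent to a combination of monomials whose indices all occur in $w$}.

For a single index, which we suppress, (\ref{eq:lead}) and $\xi^2=0$ give
\begin{equation}
\label{eq:pairs}
\begin{array}{rcll}
d(y^t\xi x^{r-1})&\equiv&y^tx^r&\quad(t\ge0,\ 1\le r\le p-1),\\[3pt]
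d(y^t)&\equiv&-t\,y^{t-1}\xi x^{p-1}&\quad(t\ge1).
\end{array}
\end{equation}
{\it Every block other than $1$ appears exactly once in {\rm(\ref{eq:pairs})}, either on the left or on the right.} We abbreviate these relations to $du\equiv\kappa_uu'$, where $u$ is a left block, $u'$ is its right partner, and $\kappa_u$ is $1$ or $-t$. If $u$ has dimension less than $2p$, then $t<p$ and so $\kappa_u\ne0$.

Write a monomial $m\ne1$ as $m=uw$, where $u$ is its first block other than $1$. Call $m$ a {\it source} if $u$ is a left block, and a {\it target} if $u$ is a right block. Then
\[
m=uw\longmapsto m'=u'w
\]
is a weight preserving bijection from the sources of dimension $k+1$ to the targets of dimension $k$. Let $A_k$ be the span of the sources of dimension $k$. Note that $A_0=0$.

\begin{lemma}
\label{lem:triangular}
For $0\le k\le2p-2$, the map $A_{k+1}\to C_k^+/A_k$ induced by $d$ is bijective.
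\end{lemma}

\noindent{\bf Proof.}
The targets of dimension $k$ form a basis of $C_k^+/A_k$. For a source $m=uw$ of dimension $k+1$, we have
\[
dm=(du)w\pm u\,dw\equiv\kappa_um'\pm u\,dw.
\]
Modulo lower weight, $dw$ involves only indices larger than that of $u$. Thus $u\,dw$ is congruent to a combination of monomials beginning with $u$, and these are sources. So in $C_k^+/A_k$,
\[
dm=\kappa_um'+(\mbox{targets of lower weight}),
\]
and $\kappa_u\ne0$ because $k+1<2p$. The matrix of the map is therefore triangular with nonzero diagonal. Injectivity follows by looking at the terms of highest weight, and surjectivity follows by induction on the weight.
\qed

\medskip
\noindent{\bf Proof of Theorem (\ref{th:main}).}
Let $z\in C_k^+$ be a cycle, with $0\le k\le2p-2$. By Lemma (\ref{lem:triangular}) there is an $a\in A_{k+1}$ such that the cycle $z-da$ lies in $A_k$. But $d$ is injective on $A_k$, by the same lemma if $k>0$ and trivially if $k=0$. Hence $z=da$.

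The sequence $C_{2p-1}\to\cdots\to C_0\to\F\to0$ is therefore the beginning of a free resolution of $\F$, and so it computes $\Ext_U^k(\F,M)$ for $k\le2p-2$.
\qed

\section{Multiplicative Structure of the Homology}

The pairs with $\kappa_u=0$ account for all the remaining homology. Put $c_i=dy_i$. This is a cycle of dimension one, so $c_i^2=0$, and both $y_i^p$ and $y_i^{p-1}c_i$ are cycles. In this section $H(C)$ is the homology of $C$ without the augmentation.

\begin{theorem}
\label{th:homology}
The $\F$-algebra $H(C)$ is the tensor product of the polynomial algebra on the classes of the $y_i^p$, of dimension $2p$, and the exterior algebra on the classes of the $y_i^{p-1}c_i$, of dimension $2p-1$.
\end{theorem}

\noindent{\bf Proof.}
Call a block {\it idle} if it is $1$, $y^t$ or $y^{t-1}\xi x^{p-1}$, where $t$ is a positive multiple of $p$. These blocks are congruent to the cycles $1$, $y^t$ and $-y^{t-1}c$ respectively. Multiplying, we see that every monomial $v$ made of idle blocks is congruent to a cycle $\hat v$, and hence that $dv\equiv0$. The $\hat v$ are linearly independent because their leading monomials are distinct. Their span $Z$ is thus the tensor product of the polynomial algebra on the $y_i^p$ and the exterior algebra on the $y_i^{p-1}c_i$.

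Write every other monomial as $m=vuw$, where $u$ is its first block that is not idle. For this proof, call $m$ a source if $u$ is a left block and a target otherwise. Let $A$ be the span of the sources, and put $m'=vu'w$ for a source $m$. Then
\[
dm\equiv\pm\kappa_um'\pm vu\,dw.
\]
Here $\kappa_u\ne0$ in every dimension, and the last term is congruent to an element of $A$, as before. The idle monomials and the targets form a basis of $C/A$. So the map
\[
Z_k\oplus A_{k+1}\to C_k/A_k,\qquad(z,a)\mapsto z+da,
\]
is triangular with nonzero diagonal, and hence bijective. It follows that $C=Z\oplus dA\oplus A$ and that $d$ is injective on $A$. The cycles are therefore $Z\oplus dA$, the boundaries are $dA$, and the algebra map $Z\to H(C)$ is an isomorphism.
\qed

\begin{corollary}
\label{cor:sharp}
If $\g\ne0$, both assertions of Theorem {\rm(\ref{th:main})} fail for $k=2p-1$.
\end{corollary}

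\noindent{\bf Proof.}
Theorem (\ref{th:homology}) gives $H_{2p-1}(C)\ne0$. If $M$ is an injective $U$-module containing $H_{2p-1}(C)$, then
\[
H^{2p-1}(\Hom_U(C,M))=\Hom_U(H_{2p-1}(C),M)\ne0,
\]
whereas $\Ext_U^{2p-1}(\F,M)=0$.
\qed

\chapter{Conclusions}

The exactness of $C$ comes down to the two relations (\ref{eq:pairs}). The $p$-operator contributes only terms of lower weight, so the case $\g^{[p]}\ne0$ needs no separate treatment.

The only obstruction to exactness is the coefficient $t$ in $d(y^t)$. This is the familiar defect of polynomial variables in characteristic $p$, studied in general in \cite{DP}. If the powers $y^t$ are replaced by divided powers, then $-t$ becomes $-1$ in (\ref{eq:pairs}). The argument of section (3.2) then applies in all dimensions and recovers the exactness of Tate's resolution for $U$.

Finally, the last chapter of \cite{E} remarks that for $p=3$ the complex is not exact in dimension $3$. Theorem (\ref{th:main}) shows that it is exact there, so it does compute $H^3(\g;\g)$ for abelian $\g$. By Corollary (\ref{cor:sharp}), the first failure for $p=3$ is in dimension $5$.

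\end{document}
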